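\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\hl}{\hat\ell}
\title{Optimal Bayesian Selection of High-dimensional Gaussian DAG Models\\ with Unknown Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bayesian selection of a sparse Gaussian DAG is well understood when the ordering of the variables is known. Without an ordering, existing high-dimensional results for the posterior rely on conditions over all $p!$ orderings, and these fail even for a stationary Markov chain. In this paper we assume only bounded eigenvalues, and that partial correlations along the edges and unshielded triples of the true graph are at least $\lambda$ in absolute value. For graphs of maximum degree $d$ we prove the following. (a) With a sparsity prior on Markov equivalence classes, the posterior concentrates on the true class once $p\ge n\gtrsim(d\log d+\log p)/\lambda^2$. If the correlation condition fails at $b$ pairs of variables, the posterior makes at most $12b$ errors. (b) If the prior is placed on DAGs or on orderings instead, the posterior can be inconsistent throughout the range $n\le p$, for every choice of weights on skeletons. (c) The minimax sample complexity is of order $(d+\log p)/\lambda^2$ whenever $d=O(\log p)$ or $\lambda$ is small. Hence the rate in (a) is optimal when $d\log d=O(\log p)$, and the factor $d$ in the usual bound $d\log p/\lambda^2$ is unnecessary.
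\end{abstract}

\section{Introduction}

A sparse Cholesky factor of a precision matrix is a Gaussian directed acyclic graph (DAG) model. If the variables come with an ordering, selecting the DAG amounts to $p$ separate variable selection problems. In that setting, strong selection consistency for $p\gg n$ was proved by \citet{CKGa} and \citet{LLL}, and was extended to beta-mixture and multiplicative graph priors by \citet{CKGb}. The last paper is our starting point. In most applications to causal discovery no ordering is available. The target is then the Markov equivalence class of the true DAG, and the problem no longer separates.

There are two main approaches. The first is based on tests of conditional independence. \citet{KB} proved consistency of the PC algorithm under $\lambda$-strong faithfulness, which bounds the partial correlations of all d-connected pairs below by $\lambda$. For such methods it is enough to impose the bound along edges and unshielded triples \citep{RSZ,URBY}. This local condition is called restricted strong faithfulness. A union bound over the $p^{d+2}$ possible tests gives the sample size $d\log p/\lambda^2$ for graphs of degree $d$. The optimal sample size is known for polyforests \citep{WGTAB,GWA} and under the different assumption of equal error variances \citep{GTA}. To our knowledge it has not been determined for general faithful DAGs.

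The second approach is based on a penalized likelihood or a posterior distribution, and its theory has needed global assumptions. \citet{NHM} analyze greedy equivalence search under strong faithfulness. \citet{vdGB} obtain estimation rates for the $\ell_0$-penalized likelihood under a beta-min condition imposed on every ordering. The work closest to ours is \citet{ZC}. They prove strong selection consistency, and also rapid mixing, for an empirical Bayes posterior on equivalence classes. They assume that the Cholesky factor is sparse and has no small non-zero entry under \emph{every} ordering. A condition of this type is still used by \citet{CT}, while \citet{CCZ} assume instead that the true orderings minimize the sum of the error variances by a margin. Now consider a stationary Markov chain with lag-one correlation $\rho$. Its endpoints have correlation $\rho^{p-1}$, and this number is a Cholesky coefficient in any ordering that begins with the endpoints. So neither strong faithfulness nor the condition of \citet{ZC} holds unless $n$ is exponential in $p$.

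The difficulty is that a competing DAG may differ from every member of the true class in order $p$ parent sets, and yet fit the data almost as well. Summing the stochastic errors of the nodewise scores then gives a useless bound. We attach to each DAG a count $\delta$ of its local defects. We show that the stochastic error of its Bayes factor, the logarithm of the number of such competitors, and the combined cost in prior mass and fit are all controlled linearly by $\delta$.

This leads to the main results. The posterior on equivalence classes is strongly consistent under the local condition alone, at a sample size in which the degree does not multiply $\log p$ (Theorem~\ref{main}). Violations of the condition cause only a proportional number of errors (Theorem~\ref{robust}). The two most direct ways of adapting the priors of \citet{CKGb} to an unknown ordering are inconsistent (Theorem~\ref{incons}). Finally, we determine the minimax sample complexity (Theorem~\ref{minimax}).

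Section~\ref{prelim} contains background, and Section~\ref{model} specifies the model. The results are stated in Sections~\ref{cons}--\ref{sec:minimax} and proved in Section~\ref{proofs}. Section~\ref{disc} discusses their limitations.

\section{Preliminaries}\label{prelim}

\subsection{Gaussian DAG Models}

Let $V=\{1,\dots,p\}$ with $p\ge4$. For a DAG $G$ on $V$, let $\pa_j=\pa_j(G)$ be the parent set of $j$, and let $|G|$ be the number of edges. An \emph{ordering of} $G$ is a total order $\prec$ in which parents precede their children. The law $N_p(0,\Omega^{-1})$ belongs to the model of $G$ if $\Omega=LD^{-1}L^T$, where $D=\mathrm{diag}(D_1,\dots,D_p)$ is positive, $L_{jj}=1$, and $L_{ij}=0$ for $i\notin\pa_j\cup\{j\}$.

A path $i-k-j$ in the skeleton with $i,j$ non-adjacent is an \emph{unshielded triple}. It is a \emph{collider} if $i\to k\leftarrow j$. Two DAGs are Markov equivalent if and only if they have the same skeleton and the same unshielded colliders \citep{VP}. We write $[G]$ for the class of $G$.

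\subsection{Notations}

The observations $\bm Y_1,\dots,\bm Y_n$ are i.i.d.\ $N_p(0,\Sigma)$, where $\Sigma^{-1}=\Omega=LD^{-1}L^T$ belongs to the model of a DAG $G_0$. Let $\pa^0_j$ and $N(j)$ be the parents and the neighbors of $j$ in $G_0$, and let $d=\max\{1,\max_j|N(j)|\}$. Put
\[
\xi_0=d+\log p,\qquad \xi=d\log(ed)+\log(p\vee n).
\]
The columns of the $n\times p$ data matrix $X$ are $X_1,\dots,X_p$, and $\hat\Sigma=X^TX/n$. For a matrix $A$, we write $A_S$ for a principal submatrix and $A_{j|S}=A_{jj}-A_{jS}A_S^{-1}A_{Sj}$. Partial correlations under $\Sigma$ are denoted by $\rho_{ij|S}$. The conditional mutual information is $I(j;T|S)=\frac12\log(\Sigma_{j|S}/\Sigma_{j|S\cup T})$.

For any function $f$ on subsets of $V$, define
\[
f(j|S)=f(S\cup\{j\})-f(S),\qquad f(j;T|S)=f(j|S\cup T)-f(j|S),\qquad f(G)=\sum_jf(j|\pa_j).
\]
Equivalent DAGs are connected by reversals of edges $i\to j$ with $\pa_j=\pa_i\cup\{i\}$ \citep{Chick}. Such a reversal preserves $f(G)$ and the largest in-degree. Hence both depend on $G$ only through $[G]$.

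Let $\ell(S)$ be the true log-density of $X_S$, and let $\hl(S)=-\frac n2\log\det(2\pi e\hat\Sigma_S)$. Then $\hl(G)$ is the maximized log-likelihood of $G$. Put $w=\hl-\ell$, and note that $w(j|S)\ge0$.

\subsection{Spike and Slab Prior on the Cholesky Parameter}

Fix $\tau,\nu>0$. Given $G$, the columns of the Cholesky parameter are a priori independent, with
\begin{equation}\label{slab}
D_j\sim\mbox{Inverse-Gamma}\Big(\frac{\nu+|\pa_j|}2,\frac1{2\tau^2}\Big),\qquad L_{ij}\mid D_j\overset{ind}\sim N(0,\tau^2D_j)\quad(i\in\pa_j).
\end{equation}
This is the prior of \citet{CKGb}, with the inverse-gamma parameters chosen so that it agrees with the prior of \citet{GH}. Let $\tilde\Sigma=\hat\Sigma+(n\tau^2)^{-1}I_p$. The usual conjugate calculation gives the log marginal likelihood $\mu(G)=\sum_j\mu(j|\pa_j)$, where, with $s=|S|$,
\begin{equation}\label{marg}
e^{\mu(j|S)}=\frac{\Gamma(\frac{n+\nu+s}2)}{\pi^{n/2}\,\tau^{\nu+2s}\,\Gamma(\frac{\nu+s}2)}\det(n\tilde\Sigma_S)^{-1/2}\,(n\tilde\Sigma_{j|S})^{-(n+\nu+s)/2}.
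\end{equation}
These are the increments of a set function, namely $-\frac{n+\nu+|S|-1}2\log\det(n\tilde\Sigma_S)$ plus a function of $|S|$. So equivalent DAGs have the same marginal likelihood.

\section{Model Specification}\label{model}

Let $h$ be a positive weight on undirected graphs, and write $h(G)$ for the weight of the skeleton of $G$. Three examples are discussed by \citet{CKGb}. Under the \emph{Erd\H{o}s--R\'enyi} weight, edges are present independently with probability $q$. The \emph{beta-mixture} weight draws $q$ from $\mbox{Beta}(\alpha_1,\alpha_2)$. The \emph{multiplicative} weight gives the edge $ij$ probability $\omega_i\omega_j$, with independent $\omega_i\sim\mbox{Beta}(\alpha_1,\alpha_2)$.

Our model space consists of all DAGs with in-degree at most $n/2$. We give each \emph{equivalence class} prior probability proportional to $h(G)$, and use \eqref{slab} for the parameters. The posterior is
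\begin{equation}\label{post}
\pi([G]\mid\bm Y)\propto h(G)\,e^{\mu(G)}.
\end{equation}

\section{Model Selection Consistency}\label{cons}

The results of this section are non-asymptotic. The symbols $C,C_0,c$ denote positive constants that depend only on $\tau$, $\nu$ and the number $\epsilon_0$ below.

\subsection{Assumptions}

\subsubsection{Assumptions on the True Model}

\begin{assumption}\label{a1}
The eigenvalues of $\Omega$ lie in $[\epsilon_0,\epsilon_0^{-1}]$.
\end{assumption}

\noindent This is Assumption 1 of \citet{CKGb}. Next, fix $\lambda\in(0,1]$. Call a pair $\{i,j\}$ \emph{weak} if there is a set $S\subseteq V\setminus\{i,j\}$ with $|S|\le3d$ and $|\rho_{ij|S}|<\lambda$, such that one of the following holds in $G_0$:
\begin{enumerate}
\item[(i)] $i$ and $j$ are adjacent;
\item[(ii)] some unshielded triple $i-k-j$ is a collider and $k\in S$;
\item[(iii)] some unshielded triple $i-k-j$ is not a collider and $k\notin S$.
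\end{enumerate}

\begin{assumption}\label{a2}
No pair is weak.
\end{assumption}

\noindent This is restricted strong faithfulness \citep{RSZ,URBY}, with conditioning sets of size at most $3d$. It says nothing about pairs at distance three or more, and it does not require sparse Cholesky factors under other orderings. In the absence of short cycles it follows from the ordinary beta-min condition.

\begin{prop}\label{girth}
Suppose that Assumption~\ref{a1} holds, and that $|L_{ij}|\ge s_0$ for every edge $i\to j$ of $G_0$, where $0<s_0\le1$. If the skeleton of $G_0$ has no cycle shorter than $C\log(2/s_0)$, then Assumption~\ref{a2} holds with $\lambda=cs_0^2$.
\end{prop}

\noindent This covers Markov chains and all polyforests. The idea of discarding long paths is also used by \citet{SS}.

\subsubsection{Assumptions on the Prior and the Sample Size}

\begin{assumption}\label{a3}
For some $\kappa\ge C_0\xi$, adding any edge to any graph multiplies $h$ by a factor in $[e^{-25\kappa/24},e^{-\kappa}]$.
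\end{assumption}

\begin{assumption}\label{a4}
$n\lambda^2\ge8\kappa$.
\end{assumption}

\begin{remark}\rm
All three weights can satisfy Assumption~\ref{a3}. For the Erd\H{o}s--R\'enyi weight, take $q/(1-q)=e^{-\kappa}$. For the other two, fix $\alpha_1$, let $p$ be large and let $\alpha_2\ge p^3$. For the beta-mixture weight, the factor at a graph with $k$ edges is $(\alpha_1+k)/(\alpha_2+\binom p2-k-1)=p^{O(1)}/\alpha_2$. The multiplicative weight equals $\prod_iE\,\omega_i^{\deg(i)}$ times the mean of $\prod_{\text{non-edges}}(1-\omega_i\omega_j)$ under independent $\mbox{Beta}(\alpha_1+\deg(i),\alpha_2)$ laws. That mean is at least $1-\sum_{i<j}E\,\omega_i\omega_j\ge1/2$, so the factor is $p^{O(1)}/\alpha_2^2$. In both cases it suffices that $\log\alpha_2$ be a large multiple of $\xi$. When $\xi=O(\log p)$, this makes $\alpha_2$ a fixed power of $p$, as in \citet{CKGb}.
\end{remark}

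\subsection{Posterior Ratio and Strong Selection Consistency}

\begin{theorem}\label{main}
If $C_0$ is large enough, then under Assumptions~\ref{a1}--\ref{a4}, with probability at least $1-3/p$,
\[
\sum_{[G]\ne[G_0]}\frac{\pi([G]\mid\bm Y)}{\pi([G_0]\mid\bm Y)}\le p^{-2},\qquad\mbox{and hence}\qquad\pi([G_0]\mid\bm Y)\ge1-p^{-2}.
\]
The same holds if $\mu$ is replaced by $\hl$ in \eqref{post}.
\end{theorem}

\noindent With $\kappa$ of order $\xi$ and $p\ge n$, the required sample size is of order $(d\log d+\log p)/\lambda^2$. The theorem also gives consistent point estimates.

\begin{cor}
Under the conditions of Theorem~\ref{main}, the posterior mode equals $[G_0]$ with probability at least $1-3/p$. So does the class of the $\ell_0$-penalized estimator, which maximizes $\hl(G)-\kappa|G|$ over the model space.
\end{cor}

\subsection{Selection without Faithfulness}

\citet{URBY} showed that even restricted strong faithfulness is likely to fail somewhere in a large graph. A global score could in principle spread one such failure over the whole graph. The next theorem rules this out. Say that $[G]$ has \emph{at most $k$ errors} if the skeletons of $G$ and $G_0$ differ in at most $k$ pairs, and the two DAGs become Markov equivalent after some set of at most $k$ vertices is deleted.

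\begin{theorem}\label{robust}
Suppose that Assumptions~\ref{a1}, \ref{a3} and \ref{a4} hold with $C_0$ large enough, and that $n\ge1024\,d\xi$. Let $b$ be the number of weak pairs. With probability at least $1-3/p$, the posterior gives mass at least $1-p^{-2}$ to classes with at most $12b$ errors.
\end{theorem}

\section{Results for Priors on DAGs and on Orderings}

There are two more direct ways to use the weight $h$ when the ordering is unknown:
\begin{enumerate}
\item[(D)] give each DAG prior probability proportional to $h(G)$;
\item[(O)] draw a skeleton from $h$, and orient it by a uniformly random ordering.
\end{enumerate}
Priors of these types underlie structure MCMC and order MCMC. It is well known that they weight equivalence classes unequally \citep{FK}, and \citet{ZC} name the sizes of the classes as the obstacle to analyzing these samplers. The effect vanishes for fixed $p$, but it destroys consistency in high dimensions.

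\begin{theorem}\label{incons}
For each of (D) and (O), there is a sequence of true models with $d\le5$ that satisfy Assumptions~\ref{a1} and \ref{a2} with absolute constants $\epsilon_0$ and $\lambda$, and have the following property. Let $n\to\infty$ with $n\le p$, use the parameter prior \eqref{slab}, and let $h=h_{n,p}$ be any positive weights. Then $\pi([G_0]\mid\bm Y)\le e^{-p/10}$ with probability tending to one.
\end{theorem}

\noindent For the same models, the posterior \eqref{post} is consistent with $n$ of order $\log p$.

\section{Minimax Sample Complexity}\label{sec:minimax}

Let $n^*(p,d,\lambda)$ be the smallest $n$ for which some estimator returns $[G_0]$ with probability at least $3/4$, for every true model of degree at most $d$ that satisfies Assumption~\ref{a2}. No eigenvalue condition is imposed.

Call a DAG $G$ \emph{adequate} if its in-degree is at most $n/4$ and it has an ordering in which
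\[
\hl(j;T|\pa_j)\le16\,|T|\log p
\]
for every $j$ and every set $T$ of at most $n/4$ predecessors of $j$ outside $\pa_j$. Let $\hat G$ be an adequate DAG with the fewest edges, if one exists. This is a version of the sparsest permutation estimator of \citet{RU}. It uses neither $d$ nor $\lambda$.

\begin{theorem}\label{minimax}
Let $1\le d<p$. There is an absolute constant $c>0$ for which the following hold.
\begin{enumerate}
\item[(a)] Under Assumption~\ref{a2}, if $n\ge1600(d+\log p)/\lambda^2$, then $[\hat G]=[G_0]$ with probability at least $1-4/p^2$.
\item[(b)] $n^*(p,d,\lambda)\ge c\log p/\lambda^2$ for all $\lambda\le1/2$.
\item[(c)] There is $\lambda_0(d)>0$ such that $n^*(p,d,\lambda)\ge c(d+\log p)/\lambda^2$ for all $\lambda\le\lambda_0(d)$.
\end{enumerate}
The lower bounds hold even among models that are $\lambda$-strongly faithful in the unrestricted sense and satisfy Assumption~\ref{a1} with $\epsilon_0=1/2$.
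\end{theorem}

\noindent Part (b) is standard; see \citet{WGTAB}. It shows that the rate in Theorem~\ref{main} is optimal whenever $\xi=O(\log p)$.

\section{Proofs}\label{proofs}

\subsection{Defects of a DAG}

Fix a DAG $G$ and an ordering $\prec$ of it. Orient the skeleton of $G_0$ according to $\prec$. An unshielded triple of $G_0$ is \emph{flipped} if this changes whether it is a collider. A pair is \emph{forced} if it is adjacent in $G_0$ or consists of the ends of a flipped triple. For each $j$, define
\[
N_j=\{i\in N(j):i\prec j\},\qquad E_j=\pa_j\setminus N(j),\qquad M_j=\{i\prec j:\ i\notin\pa_j,\ \{i,j\}\mbox{ is forced}\}.
\]
Thus $E_j$ holds the extra parents of $j$, and $M_j$ the missing ones. Put
\[
\delta_j=|E_j|+\min(|M_j|,d),\qquad\delta=\sum_j\delta_j,\qquad J=\{j:\delta_j>0\}.
\]
If $|\pa_j|\le2d$, choose $T_j\subseteq M_j$ of size $\min(|M_j|,d)$ that contains $N_j\setminus\pa_j$. Otherwise let $T_j=\emptyset$. Put $t=\sum_j|T_j|$.

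\citet{RU} showed that restricted faithfulness makes the true class the unique sparsest Markov representation. Parts (b) and (c) below are a quantitative form of this fact.

\begin{lemma}\label{comb}
Let $b$ be the number of weak pairs.
\begin{enumerate}
\item[(a)] The subgraphs of $G$ and $G_0$ induced on $V\setminus J$ are Markov equivalent, and $[G]$ has at most $\delta$ errors. In particular, $\delta=0$ implies $[G]=[G_0]$.
\item[(b)] $|G|-|G_0|\ge\delta/3-2t$.
\item[(c)] $\sum_jI(j;T_j|\pa_j)\ge\lambda^2(t-b)_+/2$.
\item[(d)] At most $e^{3\xi_0k}$ classes contain a DAG that has an ordering with $\delta=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the skeletons differ at a pair, or if the pair consists of the ends of a flipped triple, then its later vertex lies in $J$. So the induced subgraphs have the same skeleton and the same unshielded colliders. Moreover $|J|\le\delta$, and the skeletons differ in $\sum_j(|E_j|+|N_j\setminus\pa_j|)\le\delta$ pairs.

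(b) We have $|G|-|G_0|=\sum_j(|\pa_j|-|N_j|)$. If $|\pa_j|\le2d$, the $j$th term is at least $|E_j|-|T_j|=\delta_j-2|T_j|$. Otherwise it is at least $|\pa_j|-d\ge(|\pa_j|+d)/3\ge\delta_j/3$.

(c) Add the elements of $T_j$ to $\pa_j$ one at a time, starting with $N_j\setminus\pa_j$. Adding $i$ to the current set $S$ contributes $-\frac12\log(1-\rho_{ij|S}^2)\ge\rho_{ij|S}^2/2$, and $|S|\le3d$. We claim that one of (i)--(iii) holds. If $i\in N(j)$, then (i) holds. Otherwise there is a flipped triple $i-k-j$. If it is a collider in $G_0$, then $k\prec j$, so $k\in N_j\subseteq S$. If it is not, then $j\prec k$, so $k\notin S$. Hence $|\rho_{ij|S}|\ge\lambda$ unless $\{i,j\}$ is weak. Each pair occurs at most once.

(d) We first show that the sets $N_j,E_j,M_j$ for $j\in J$ determine $[G]$. They determine the skeleton, and they determine $\pa_j=(N_j\setminus M_j)\cup E_j$ for $j\in J$. It remains to consider an unshielded triple $i-l-j$ of $G$ with $l\notin J$. If one of its edges is absent from $G_0$, it is not a collider, because $E_l=\emptyset$. Suppose both edges are in $G_0$. If $i\in M_j$, the triple is a collider exactly when $l\notin N_j$, and the case $j\in M_i$ is symmetric. Otherwise $\{i,j\}$ is not forced, so the triple is unshielded in $G_0$ and has the same status there.

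There are at most $p^k$ vectors $(\delta_j)$ with sum $k$. For $j\in J$, there are at most $2^d$ choices of $N_j$, at most $2^{\delta_j}$ choices of $m=\min(|M_j|,d)$, and at most $p^{\delta_j-m}$ choices of $E_j$. For $M_j$ there are at most $p^m$ choices if $m<d$. If $m=d$ there are at most $2^{d^2}=2^{dm}$, since $M_j$ lies within distance two of $j$ in $G_0$. The total is at most $(2\cdot4^dp^2)^k\le e^{3\xi_0k}$.
\end{proof}

For $j\notin J$, split the two parent sets as
\[
S_j=\pa_j\setminus J,\quad K_j=\pa_j\cap J,\qquad S^0_j=\pa^0_j\setminus J,\quad K^0_j=\pa^0_j\cap J.
\]
All four sets lie in $N(j)$, so $\sum_j|K_j|\le d\delta$ and $\sum_j|K_j^0|\le d\delta$. By Lemma~\ref{comb}(a), every set function $f$ satisfies $\sum_{j\notin J}f(j|S_j)=\sum_{j\notin J}f(j|S_j^0)$. Therefore
\begin{equation}\label{surgery}
f(G)-f(G_0)=\sum_{j\in J}\{f(j|\pa_j)-f(j|\pa_j^0)\}+\sum_{j\notin J}f(j;K_j|S_j)-\sum_{j\notin J}f(j;K_j^0|S_j^0).
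\end{equation}
The right side has $O(d\delta)$ non-zero terms, however many edges $G$ reverses. To avoid losing the factor $d$, we use the fact that these terms carry little information in total.

\begin{lemma}\label{info}
Under Assumption~\ref{a1}, both $\sum_{j\notin J}I(j;K_j^0|S_j^0)$ and $\sum_{j\notin J}I(j;K_j|S_j)$ are at most $C\delta$.
\end{lemma}

\begin{proof}
We have $\Sigma_{j|S^0_j}\le D_j+\epsilon_0^{-1}\sum_{i\in K_j^0}L_{ij}^2$. Also $\sum_jL_{ij}^2/D_j=\Omega_{ii}\le\epsilon_0^{-1}$. So the first sum is at most $|J|/(2\epsilon_0^2)$.

Now apply \eqref{surgery} to $f(S)=-\frac12\log\det\Sigma_S$, for which $f(j;K|S)=I(j;K|S)$. Conditioning reduces variance, so $f(G)\le f(V)=f(G_0)$. Each term with $j\in J$ is at least $\log\epsilon_0$. This bounds the second sum.
\end{proof}

\subsection{Concentration Lemmas}

Let $\phi(x)=x-1-\log x$. We will use the elementary inequality $-\log x\le2\phi(x)+1$. Let $y\in\mathbb R^n$ be the population residual of $X_j$ on $X_S$, scaled so that its entries have unit variance. Let $\Pi$ be the orthogonal projection onto the span of $X_S$. Then
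\begin{equation}\label{wilks}
2w(j|S)=\|\Pi y\|^2+n\,\phi(\|y-\Pi y\|^2/n).
\end{equation}

\begin{lemma}\label{eventA}
There is an event $\mathcal A$ of probability at least $1-p^{-2}$ on which the following holds. For all $j$ and all disjoint $S,T\subseteq V\setminus\{j\}$ with $|S|\le n/2$,
\[
w(j|S)\le6x,\qquad\ell(j;T|S)\ge\tfrac n2I(j;T|S)-2x,\qquad\mbox{where }x=3\xi_0\{1+|(S\cup T)\setminus N(j)|\}.
\]
\end{lemma}

\begin{proof}
Let $s=|S|$ and $m=n-s\ge s$. In \eqref{wilks}, $\|\Pi y\|^2\sim\chi_s^2$ and $Q=\|y-\Pi y\|^2\sim\chi_m^2$. Moreover
\[
n\phi(Q/n)=m\phi(Q/m)-s\log(Q/m)+n\log(n/m)-s\le3m\phi(Q/m)+2s.
\]
Chernoff's bound gives $P(\chi_s^2>2s+4x)\le e^{-x}$ and $P(m\phi(Q/m)>2x)\le2e^{-x}$. So $w(j|S)\le2s+5x\le6x$, except with probability $3e^{-x}$.

Let $\sigma_0^2=\Sigma_{j|S}$ and $\sigma_1^2=\Sigma_{j|S\cup T}$. For each observation, the two conditional means differ by a $N(0,\sigma_0^2-\sigma_1^2)$ variable. The formula for the Hellinger affinity of two normal laws gives
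\[
Ee^{-\ell(j;T|S)/2}=\Big(\frac{4\sigma_0\sigma_1}{3\sigma_0^2+\sigma_1^2}\Big)^{n/2}\le\Big(\frac{\sigma_1}{\sigma_0}\Big)^{n/4}=e^{-nI(j;T|S)/4},
\]
where we used the inequality of arithmetic and geometric means. So the second bound fails with probability at most $e^{-x}$. Finally, $\sum_{j,S,T}4e^{-x}\le4p\,3^de^{-3\xi_0}(1+2e^{-3\xi_0})^p\le p^{-2}$.
\end{proof}

For $j\in J$, $S=\pa_j$ and $T=T_j$, we have $x\le6\xi_0\delta_j$. By Lemma~\ref{comb}(c), on $\mathcal A$, for every $G$ in the model space and every ordering of it,
\begin{equation}\label{signal}
\sum_{j\in J}\{\ell(j;T_j|\pa_j)-w(j|\pa_j)\}\ge\frac{n\lambda^2}4(t-b)_+-48\,\xi_0\delta.
\end{equation}

From here to the end of Section~\ref{sec:proofmain}, suppose that Assumption~\ref{a1} holds and $n\ge1024\,d\xi$. Put $\eta=8\sqrt{\xi/n}\le1/4$. Let $\mathcal E$ be the event that
\[
\|\Sigma_F^{-1/2}(\hat\Sigma_F-\Sigma_F)\Sigma_F^{-1/2}\|_{\rm op}\le\eta\qquad\mbox{for each of the $p$ sets }F=N(j)\cup\{j\}.
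\]
The singular values of an $n\times m$ standard Gaussian matrix lie within $\sqrt m+x$ of $\sqrt n$ with probability at least $1-2e^{-x^2/2}$ \citep[Theorem II.13]{DS}. Taking $x=2\sqrt{\log p}$ gives $P(\mathcal E)\ge1-2/p$.

Part (c) of the next lemma integrates a maximized likelihood, in the manner of \citet{Sht}.

\begin{lemma}\label{local}
Let $S,K$ be disjoint subsets of $N(j)$, with $k=|K|\ge1$, and put $I=I(j;K|S)$. Let $u$ be the standardized population residual of $X_j$ on $X_{S\cup K}$.
\begin{enumerate}
\item[(a)] On $\mathcal E$, $\ \hl(j;K|S)\le Cn(I+\eta^2)$.
\item[(b)] On $\mathcal E$, $\ -w(j;K|S)\le Z_1^2+Z_2^2+C\xi I$. Here $Z_1,Z_2$ are the inner products of $u$ with two orthogonal vectors of norm at most one, which depend only on $X_{S\cup K}$.
\item[(c)] There is an event $\mathcal B\supseteq\mathcal E$, determined by $(X_j,X_{S\cup K})$, such that for almost every $X_{S\cup K}$,
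\[
\int e^{\ell(j|S\cup K)+w(j;K|S)}\,1_{\mathcal B}\,dX_j\le\exp\{Ck\log(e\xi)+Cd(I+\eta^2)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $y$ and $\Pi$ as in \eqref{wilks}. We can write $y=\beta u+\alpha g$, where $\beta=e^{-I}\ge\epsilon_0$ and $\alpha^2=1-\beta^2\le2I$. Here $g$ is a fixed linear combination of $X_{S\cup K}$ that has unit variance and is uncorrelated with $X_S$. Let $\Pi+\Pi'$ be the projection onto the span of $X_{S\cup K}$, and put $x_v=\|v-\Pi v\|^2/n$. On $\mathcal E$, for $v\in\{y,u,g\}$,
\begin{equation}\label{typ}
\big|\|v\|^2/n-1\big|\le\eta,\qquad\|\Pi v\|^2\le2n\eta^2,\qquad|x_v-1|\le2\eta,\qquad\|(\Pi+\Pi')u\|^2\le2n\eta^2.
\end{equation}
To see the projection bounds, take a population-orthonormal basis of the regressors. Its sample covariance has eigenvalues at least $1-\eta$, and its vector of sample covariances with the residual has norm at most $\eta$.

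(a) Let $r=\Pi'y/\|y-\Pi y\|$, so that $\hl(j;K|S)=-\frac n2\log(1-\|r\|^2)$. Let $r^*=\alpha\Pi'g/\sqrt n$, which depends only on $X_{S\cup K}$. By \eqref{typ},
\begin{equation}\label{ball}
\|r-r^*\|\le C\eta.
\end{equation}
Hence $\|r\|^2\le C(I+\eta^2)$. Also $1-\|r\|^2=\beta^2\|u-(\Pi+\Pi')u\|^2/(nx_y)\ge\epsilon_0^2/3$. These two bounds give (a).

(b) Adding regressors reduces the residual sum of squares, so $2w(j|S\cup K)\ge\|\Pi u\|^2+n\phi(x_u)$. Therefore
\[
-2w(j;K|S)\le\|\Pi y\|^2-\|\Pi u\|^2+n\{\phi(x_y)-\phi(x_u)\}.
\]
Let $Z_1$ and $Z_2$ be the components of $u$ in the directions of $\Pi g$ and $g-\Pi g$, with $Z_1=0$ if $\Pi g=0$. Then
\[
\|\Pi y\|^2-\|\Pi u\|^2\le Z_1^2+2\alpha^2\|\Pi g\|^2,\qquad x_y-x_u=\alpha^2(x_g-x_u)+2\alpha\beta Z_2\sqrt{x_g/n}.
\]
Since $|\phi'|\le4\eta$ between $x_y$ and $x_u$, we get $n|\phi(x_y)-\phi(x_u)|\le Z_2^2+48\alpha^2n\eta^2$. Now use \eqref{typ} and $n\eta^2=64\xi$.

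(c) Let $\mathcal B$ be the event that \eqref{ball} and the bound in (a) hold. The integrand equals $e^{\ell(j|S)}(1-\|r\|^2)^{-n/2}1_{\mathcal B}$. Under the density $e^{\ell(j|S)}$, the vector $y$ is standard normal. So $r$ is a $k$-dimensional projection of a uniform unit vector in dimension $n-s$, where $s=|S|$. Its density is
\[
\frac{\Gamma(\frac{n-s}2)}{\pi^{k/2}\,\Gamma(\frac{n-s-k}2)}(1-\|r\|^2)^{(n-s-k-2)/2},
\]
and the leading constant is at most $n^{k/2}$. On $\mathcal B$ we have $(1-\|r\|^2)^{-(s+k+2)/2}\le e^{Cd(I+\eta^2)}$. The ball \eqref{ball} has volume at most $(C\eta)^k$. Hence the integral is at most $(C\eta\sqrt n)^ke^{Cd(I+\eta^2)}$.
\end{proof}

Note that $d\log(e\xi)=d\log(ed)+d\log(\xi/d)\le2\xi$, and that $d^2\eta^2\le\xi$. By Lemma~\ref{info},
\begin{equation}\label{budget}
\sum_{j\notin J:\,K_j\ne\emptyset}\big[\,|K_j|\log(e\xi)+d\{I(j;K_j|S_j)+\eta^2\}\big]\le C\xi\delta,
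\end{equation}
and the same holds with $K_j^0,S_j^0$ in place of $K_j,S_j$.

\subsection{Proof of Theorems~\ref{main} and \ref{robust}}\label{sec:proofmain}

In each class other than $[G_0]$, fix a DAG $G$, an ordering, and the sets $T_j$, independently of the data. Then $\delta\ge1$. The next lemma is the key estimate.

\begin{lemma}\label{key}
With probability at least $1-3/p$, simultaneously for all these $G$,
\[
\max\{\hl(G)-\hl(G_0),\ \mu(G)-\mu(G_0)\}\le-\frac{n\lambda^2}4(t-b)_++C\xi\delta.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: decomposition.} Define
\[
U=\ell(G)+\sum_{j\in J}\ell(j;T_j|\pa_j)+\sum_{j\notin J}w(j;K_j|S_j)-\ell(V),\qquad U_0=-\sum_{j\notin J}w(j;K_j^0|S_j^0).
\]
Apply \eqref{surgery} to $w$. Since $\ell(G_0)=\ell(V)$ and $w(j|\pa_j^0)\ge0$,
\[
\hl(G)-\hl(G_0)\le U+U_0-\sum_{j\in J}\{\ell(j;T_j|\pa_j)-w(j|\pa_j)\}.
\]
On $\mathcal A$, the last sum is bounded below by \eqref{signal}.

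\emph{Step 2: the term $U$.} The function $e^{U+\ell(V)}$ is a product of one factor for each vertex. The factor of $j$ depends only on $X_j$ and on columns that precede $j$ in $\prec$. If $j\in J$ or $K_j=\emptyset$, it is the conditional density $e^{\ell(j|\pa_j\cup T_j)}$. Otherwise it is the exponential in Lemma~\ref{local}(c). Bound $1_{\mathcal E}$ by the product of the corresponding indicators $1_{\mathcal B}$, and integrate out the columns in decreasing order. By \eqref{budget},
\[
E[e^U1_{\mathcal E}]=\int e^{U+\ell(V)}1_{\mathcal E}\,dX\le e^{C\xi\delta}.
\]
Hence, with a larger $C$, the event $\mathcal E\cap\{U>C\xi\delta\}$ has probability at most $e^{-5\xi\delta}$.

\emph{Step 3: the term $U_0$.} By Lemmas~\ref{local}(b) and \ref{info}, on $\mathcal E$ we have $U_0\le Z+C\xi\delta$, where $Z$ is a sum of at most $d\delta$ terms $Z_1^2+Z_2^2$. Here $S_j^0\cup K_j^0=\pa_j^0$, so the residual $u$ of $j$ is independent of all earlier columns in an ordering of $G_0$. Successive conditioning gives $Ee^{Z/4}\le2^{d\delta}$. Hence $\mathcal E\cap\{U_0>C\xi\delta\}$ also has probability at most $e^{-5\xi\delta}$.

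By Lemma~\ref{comb}(d), the exceptional events of Steps 2 and 3, taken over all classes, have total probability at most $2\sum_{k\ge1}e^{-2\xi k}\le2p^{-2}$. Adding $P(\mathcal A^c)+P(\mathcal E^c)$ gives at most $3/p$. This proves the bound for $\hl$.

\emph{Step 4: the marginal likelihood.} We work on $\mathcal A\cap\mathcal E$. By \eqref{marg},
\[
\mu(j|S)=c_n+\hl(j|S)-\frac s2\log n+R(j|S),
\]
where $c_n$ does not depend on $(j,S)$, and
\[
R(j|S)=\gamma(s)-\gamma(0)-\frac12\log\det\tilde\Sigma_S-\frac{\nu+s}2\log\tilde\Sigma_{j|S}-\frac n2\log\frac{\tilde\Sigma_{j|S}}{\hat\Sigma_{j|S}}.
\]
Here $\gamma(s)=\log\Gamma(\frac{n+\nu+s}2)-\log\Gamma(\frac{\nu+s}2)-\frac s2\log n-2s\log\tau$. It satisfies $|\gamma(s+1)-\gamma(s)|\le C\log(s+2)$ for $s\le n$. The terms $R(j|S)$ are increments of a set function, so \eqref{surgery} applies to $R$.

For $F=N(j)\cup\{j\}$, the eigenvalues of $\hat\Sigma_F$ and $\tilde\Sigma_F$ lie in $[1/C,C]$, and $\hat\Sigma_F\preceq\tilde\Sigma_F\preceq(1+C/n)\hat\Sigma_F$. So the last term of $R(j|S)$ is bounded for $S\subseteq N(j)$. For disjoint $S,K\subseteq N(j)$ with $K\ne\emptyset$, it follows that
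\[
|R(j|S)|\le C\xi,\qquad|R(j;K|S)|\le C|K|\log(ed)+\frac{Cd}n\,\hl(j;K|S).
\]
By Lemma~\ref{local}(a) and \eqref{budget}, the two sums over $j\notin J$ in \eqref{surgery} are at most $C\xi\delta$ in absolute value. So is $\sum_{j\in J}R(j|\pa_j^0)$.

It remains to bound $R(j|S)$ from above for $j\in J$ and $S=\pa_j$. Since $s\le d+|E_j|$, we have $\gamma(s)-\gamma(0)\le C\xi\delta_j$. All Schur complements of $\tilde\Sigma$ are at least $1/(n\tau^2)$, so $-\log\det\tilde\Sigma_S\le Cd+|E_j|\log(n\tau^2)$. By \eqref{wilks},
\[
-\log\tilde\Sigma_{j|S}\le-\log\hat\Sigma_{j|S}\le C+4w(j|S)/n.
\]
The last term of $R(j|S)$ is non-positive. Lemma~\ref{eventA} now gives $R(j|\pa_j)\le C\xi\delta_j$.

Thus $R(G)-R(G_0)\le C\xi\delta$. Finally, $\frac12(|G_0|-|G|)\log n\le\xi\delta$. This proves the bound for $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{robust}]
At most $\delta$ edges of $G_0$ are missing from $G$. So Assumption~\ref{a3} and Lemma~\ref{comb}(b) give
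\[
\log\frac{h(G)}{h(G_0)}\le-\kappa(|G|-|G_0|)+\frac{\kappa\delta}{24}\le-\frac{7\kappa\delta}{24}+2\kappa t.
\]
Take $C_0\ge\max(24C,60)$, with $C$ from Lemma~\ref{key}. On the event of that lemma, Assumption~\ref{a4} gives
\[
\log\frac{\pi([G]\mid\bm Y)}{\pi([G_0]\mid\bm Y)}\le-\frac{\kappa\delta}4+2\kappa b.
\]
This is at most $-5\xi\delta$ when $\delta>12b$. By Lemma~\ref{comb}(d),
\begin{equation}\label{sum}
\sum_{[G]:\,\delta>12b}\frac{\pi([G]\mid\bm Y)}{\pi([G_0]\mid\bm Y)}\le\sum_{k\ge1}e^{-2\xi k}\le p^{-2}.
\end{equation}
Every other class has at most $12b$ errors, by Lemma~\ref{comb}(a). The argument is the same with $\hl$ in place of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assumptions~\ref{a1} and \ref{a2} give $|\Sigma_{ij}|\ge\epsilon_0\lambda$ for $i\in N(j)$, while $\sum_i\Sigma_{ij}^2\le\epsilon_0^{-2}$. Hence $d\lambda^2\le\epsilon_0^{-4}$. Therefore $n\ge8C_0\xi/\lambda^2\ge1024\,d\xi$ when $C_0$ is large. Now apply \eqref{sum} with $b=0$.
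\end{proof}

\subsection{Proof of Proposition~\ref{girth}}

Let $i,j,S$ satisfy one of (i)--(iii), with $S$ of any size, and let $W=V\setminus S$. The conditional covariance given the variables in $S$ is
\[
\Omega_W^{-1}=\epsilon_0\sum_{m\ge0}(I-\epsilon_0\Omega_W)^m,
\]
and its eigenvalues lie in $[\epsilon_0,\epsilon_0^{-1}]$. We use polynomial approximation as in \citet{DMS}. Let $B$ be the ball of radius $2r$ about $i$ in the skeleton. Entries of $\Omega$ vanish beyond distance two, so the $(i,j)$ entries of the terms with $m\le r$ involve only vertices of $B$. Hence adding $V\setminus B$ to $S$ changes the conditional covariance of $i$ and $j$ by at most $2\epsilon_0^{-1}(1-\epsilon_0^2)^r$. Take $r$ to be a large multiple of $\log(2/s_0)$. It then suffices to prove that $|\rho_{ij|S}|\ge\epsilon_0^8s_0^2/4$ when $W\subseteq B$.

Set $x_S=0$. The conditional density is proportional to the product over $l$ of the factors $\exp\{-(\sum_vL_{vl}x_v)^2/(2D_l)\}$. The ball of radius $2r+2$ induces a tree, and the factors that involve $W$ correspond to edge-disjoint stars in it. So the incidence graph of variables and factors is a forest.

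In case (i), say $i\to j$, and put $l=j$. In case (ii), put $l=k$. Removing the factor of $l$ separates its variables from one another. So, after integrating out the variables in $W\setminus\{i,j\}$, the only term that couples $x_i$ and $x_j$ is
\[
\exp\Big\{-\frac{(L_{il}x_i+L_{jl}x_j)^2}{2(D_l+\sigma^2)}\Big\}.
\]
Here $\sigma^2$ is the variance of the contribution $\sum_vL_{vl}x_v$ of the other parents of $l$ in $W$, under the factors in their components. It is a conditional variance in the model in which variable $l$ is set to zero by intervention. That intervention does not change the law of the parents of $l$. Hence $\sigma^2\le\epsilon_0^{-1}\|L_{\cdot l}\|^2\le\epsilon_0^{-2}D_l$, where we used $\Omega\succeq L_{\cdot l}L_{\cdot l}^T/D_l$. Both $D_l$ and the diagonal entries of the conditional precision matrix of $(x_i,x_j)$ are at most $\epsilon_0^{-1}$. Therefore $|\rho_{ij|S}|\ge\epsilon_0^4|L_{il}L_{jl}|/2$. This is at least $\epsilon_0^4s_0/2$ in case (i), and at least $\epsilon_0^4s_0^2/2$ in case (ii).

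In case (iii), the variable $k$ separates $i$ from $j$ in the forest. So $\rho_{ij|S}=\rho_{ik|S}\,\rho_{kj|S}$, and case (i) applies to both factors. \qed

\subsection{Proof of Theorem~\ref{incons}}

In both examples, the only unshielded collider of $G_0$ is $a\to v_0\leftarrow a'$, where $a$ and $a'$ are leaves. Let $G_1$ be obtained by reversing these two edges. Then $[G_1]$ consists of all DAGs with the same skeleton and no unshielded collider. In particular $h(G_1)=h(G_0)$.

\emph{Prior (O).} Continue with the path $v_0\to v_1\to\dots\to v_{p-3}$. Exactly two orderings orient this skeleton into $[G_0]$. Now consider the orderings that put $a'$ last, and list the path $a,v_0,\dots,v_{p-3}$ so that every initial segment is connected. There are $2^{p-2}$ of them, and each orients the skeleton into $[G_1]$. So the prior odds of $[G_1]$ to $[G_0]$ are at least $2^{p-3}$.

\emph{Prior (D).} Let $m=\lfloor p/3\rfloor-1$. For $i=1,\dots,m$, add vertices $x_i,y_i,v_i$ and the edges
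\[
v_{i-1}\to x_i,\quad v_{i-1}\to v_i,\quad x_i\to v_i,\quad x_i\to y_i,\quad v_i\to y_i.
\]
Any remaining vertices are isolated. In a member of $[G_0]$, induction shows that $v_{i-1}$ has a parent outside the $i$th block. Since there are no further unshielded colliders, this forces $v_{i-1}\to x_i$ and $v_{i-1}\to v_i$, and then $x_i\to y_i$ and $v_i\to y_i$. So $[G_0]$ has at most $2^m$ members.

To obtain members of $[G_1]$, direct the edges from $v_0$ to $a,a'$, and from each $v_i$ to $v_{i-1},x_i,y_i$. Then orient each path $v_{i-1}-x_i-y_i$ in any of the three ways that avoid a collider. This gives $3^m$ members, so the prior odds are at least $(3/2)^m$.

\emph{Parameters.} Let $B$ be the directed adjacency matrix of $G_0$, and let $A=B+B^T$. Take $L=I_p-\theta B$ and $D=I_p$. Since $d\le5$, uniformly in $p$ and $W=V\setminus S$,
\[
\Omega_W^{-1}=I+\theta A_W+\theta^2\{A_W^2-(BB^T)_W\}+O(\theta^3)
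\]
in operator norm. For an adjacent pair, the entry is $\theta+O(\theta^2)$. For a non-adjacent pair, the coefficient of $\theta^2$ is the number of common neighbors in $W$ minus the number of common children. Only the non-adjacent pair $\{a,a'\}$ has a common child, and it has no other common neighbor. So the coefficient is $-1$ in case (ii), and at least $1$ in case (iii). Hence, for a small absolute $\theta>0$, Assumptions~\ref{a1} and \ref{a2} hold with $\epsilon_0=1/2$ and $\lambda=\theta^2/2$, and also $I(a;a'|v_0)\le0.01$.

The difference $\mu(G_1)-\mu(G_0)$ involves only the columns $a,a',v_0$, whose law does not depend on $p$. By \eqref{marg} and the law of large numbers, $\{\mu(G_1)-\mu(G_0)\}/n\to-I(a;a'|v_0)$ in probability. Since $n\le p$ and $\frac13\log\frac32>0.13$, the posterior odds of $[G_1]$ to $[G_0]$ exceed $e^{p/10}$ with probability tending to one. \qed

\subsection{Proof of Theorem~\ref{minimax}}

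\begin{proof}[Proof of (a)]
Fix an ordering of $G_0$, and a set $T$ as in the definition of adequacy. Then $\hl(j;T|\pa_j^0)$ is a sum of $|T|$ independent terms $-\frac n2\log B$, where $B\sim\mbox{Beta}(a,\frac12)$ with $a\ge n/4$. Such a variable is stochastically larger than $\mbox{Beta}(a,1)$, so $EB^{-n/8}\le2$. By Markov's inequality, $G_0$ fails to be adequate with probability at most $p\sum_{k\ge1}p^k2^kp^{-4k}\le3/p^2$.

Suppose that $G_0$ is adequate and that $\mathcal A$ holds. Consider $G=\hat G$, with an ordering that witnesses its adequacy. Since $|\hat G|\le|G_0|$, Lemma~\ref{comb}(b) gives $\delta\le6t$. Also $\hl(j;T_j|\pa_j)\ge\ell(j;T_j|\pa_j)-w(j|\pa_j)$, and $|T_j|\le d\le n/4$. So adequacy and \eqref{signal} give
\[
\frac{n\lambda^2}4\,t\le16\,t\log p+48\,\xi_0\delta\le304\,\xi_0t.
\]
Hence $t=0$, so $\delta=0$ and $[\hat G]=[G_0]$.
\end{proof}

For the lower bounds we use Fano's inequality in the following form. Suppose $M$ models have distinct classes, and each is within Kullback--Leibler divergence $\Delta$ of one fixed law. Then success with probability $3/4$ requires $n\Delta\ge\frac34\log M-\log2$.

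\begin{proof}[Proof of (b)]
Take the $\binom p2$ models with unit variances and a single edge of correlation $\lambda$. Their divergence from $N_p(0,I_p)$ is $-\frac12\log(1-\lambda^2)\le\lambda^2$.
\end{proof}

\begin{proof}[Proof of (c)]
By (b), we may assume that $d$ is large. We construct a covariance matrix at which exponentially many well separated sets make the same two variables conditionally independent. Let $m=2k$ be the largest even integer below $d$. We use variables $x,y,1,\dots,m$, and make all others independent of everything. All variances are one. For distinct $i,i'\in\{1,\dots,m\}$, set
\[
\cov(i,i')=r,\qquad\cov(y,i)=\beta=\frac1{4\sqrt m},\qquad\cov(x,i)=a_i,\qquad\cov(x,y)=a_0.
\]
Every partial covariance of $x$ with another variable is a linear form in $a=(a_0,\dots,a_m)$. In particular, for $A\subseteq\{1,\dots,m\}$,
\begin{equation}\label{lin}
\cov(x,y|A)=a_0-\beta_{|A|}\sum_{i\in A}a_i,\qquad\beta_l=\frac\beta{1+(l-1)r}.
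\end{equation}

\emph{Step 1: the other partial covariances.} Let $\bar a=(k\beta_k,1,\dots,1)$. At $r=0$ and $a=\bar a$, we have $\cov(y,i|A)=\beta$, $\cov(x,i|A)=1$, and
\[
\cov(i,i'|A,y)=\frac{-\beta^2}{1-\beta^2|A|},\qquad\cov(x,i|A,y)=\frac{1-\beta^2k}{1-\beta^2|A|}.
\]
Fix $r\in(0,\frac1{8m})$ so small that all of these remain non-zero. Then also $\cov(i,i'|A)=r(1-r)/\{1+(|A|-1)r\}\ne0$. Since $l\beta_l$ is strictly increasing in $l$, the form \eqref{lin} vanishes at $\bar a$ only when $|A|=k$.

\emph{Step 2: a family of sets.} Let $N=\lceil2^{0.67m}\rceil$, and let $H$ be the binary entropy function. At most $2^{m/8+H(1/8)m}<N$ non-zero vectors in $\{-1,0,1\}^m$ have at most $m/8$ non-zero entries. Each is orthogonal to a uniform element of $\{1,\dots,N\}^m$ with probability at most $1/N$. So some $v\in\{1,\dots,N\}^m$ is orthogonal to none of them. By the pigeonhole principle, there is a number $z$ for which
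\[
\mathcal C=\Big\{A:\ |A|=k,\ \sum_{i\in A}v_i=z\Big\}
\]
has at least $\binom mk/(mN)\ge2^{m/4}$ members. Distinct $A,A'\in\mathcal C$ satisfy $|A\setminus A'|>m/16$.

\emph{Step 3: the base point.} Put $a^*=\theta\{\bar a+\theta'(\beta_kz,v_1,\dots,v_m)\}$. First choose $\theta'>0$ so small that the linear forms which are non-zero at $\bar a$ remain non-zero. Then choose $\theta>0$ small. The partial covariances with $x$ in the conditioning set are then close to their non-zero values at $a=0$, and the covariance matrix $\Sigma^*$ has eigenvalues in $(\frac12,\frac32)$. Among the $m+2$ variables, the only partial covariances that vanish at $a^*$ are $\cov(x,y|A)$ for $A\in\mathcal C$.

\emph{Step 4: the hypotheses.} For $A\in\mathcal C$, let $\Sigma^A$ correspond to
\[
a^A=a^*+\frac{128\lambda}{\sqrt m}\,(k\beta_k,\bm1_A).
\]
By \eqref{lin}, for $A'\in\mathcal C$ we have $\cov(x,y|A')=128\lambda\beta_k|A\setminus A'|/\sqrt m$. This is zero for $A'=A$. Otherwise it is at least $\lambda$, since $\beta_k\ge\beta/2$, and so is the partial correlation. If $\lambda\le\lambda_0(d)$, then by continuity all remaining partial correlations among the $m+2$ variables are at least $\lambda$ in absolute value, and the eigenvalues stay in $[\frac12,\frac32]$.

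Order these variables as $A,x,y,\{1,\dots,m\}\setminus A$, and join every pair except $\{x,y\}$. Then $\Sigma^A$ is Markov and $\lambda$-strongly faithful to this DAG, which has degree $m+1\le d$. Different sets $A$ give different unshielded colliders. The divergence of $\Sigma^A$ from $\Sigma^*$ is at most an absolute constant times $\|a^A-a^*\|^2\le128^2\lambda^2$. Fano's inequality gives $n^*\ge cd/\lambda^2$. Together with (b), this proves (c).
\end{proof}

\section{Discussion}\label{disc}

Bayesian DAG selection does not need a known ordering, or conditions on all orderings. Under bounded eigenvalues and a local signal condition, the posterior recovers the true class, at the optimal sample size when $d\log d+\log n=O(\log p)$. It does matter that the sparsity prior is placed on equivalence classes.

Several questions remain. Our results are statistical. We do not give an efficient method for sampling from \eqref{post} or for computing $\hat G$, and we do not know whether the rapid mixing theorem of \citet{ZC} has an analogue under local conditions. The rate for the posterior has the terms $d\log d$ and $\log n$ where the minimax rate has only $d$. The lower bound $d/\lambda^2$ is proved only for small $\lambda$. Finally, $d$ is the total degree, and it would be useful to replace it by the in-degree.

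\begin{thebibliography}{99}
\bibitem[Cao et al.(2019a)]{CKGa} X. Cao, K. Khare and M. Ghosh. Posterior graph selection and estimation consistency for high-dimensional Bayesian DAG models. \emph{Ann. Statist.}, 47:319--348, 2019.
\bibitem[Cao et al.(2019b)]{CKGb} X. Cao, K. Khare and M. Ghosh. Consistent Bayesian sparsity selection for high-dimensional Gaussian DAG models with multiplicative and beta-mixture priors. arXiv:1903.03531, 2019.
\bibitem[Chang et al.(2022)]{CCZ} H. Chang, J. Cai and Q. Zhou. Order-based structure learning without score equivalence. arXiv:2202.05150, 2022.
\bibitem[Chang and Taskin(2026)]{CT} H. Chang and F. Taskin. Leveraging heterogeneity for identifiability: Bayesian order-based learning of multiple DAGs. arXiv:2605.15639, 2026.
\bibitem[Chickering(1995)]{Chick} D. M. Chickering. A transformational characterization of equivalent Bayesian network structures. In \emph{Proc. UAI}, 1995.
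\bibitem[Davidson and Szarek(2001)]{DS} K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol.~I, 2001.
\bibitem[Demko et al.(1984)]{DMS} S. Demko, W. F. Moss and P. W. Smith. Decay rates for inverses of band matrices. \emph{Math. Comp.}, 43:491--499, 1984.
\bibitem[Friedman and Koller(2003)]{FK} N. Friedman and D. Koller. Being Bayesian about network structure. \emph{Machine Learning}, 50:95--125, 2003.
\bibitem[Gao et al.(2022)]{GTA} M. Gao, W. M. Tai and B. Aragam. Optimal estimation of Gaussian DAG models. In \emph{Proc. AISTATS}, 2022.
\bibitem[Gao et al.(2025)]{GWA} M. Gao, Y. Wang and B. Aragam. Optimal structure learning and conditional independence testing. arXiv:2507.05689, 2025.
\bibitem[Geiger and Heckerman(2002)]{GH} D. Geiger and D. Heckerman. Parameter priors for directed acyclic graphical models and the characterization of several probability distributions. \emph{Ann. Statist.}, 30:1412--1440, 2002.
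\bibitem[Kalisch and B\"uhlmann(2007)]{KB} M. Kalisch and P. B\"uhlmann. Estimating high-dimensional directed acyclic graphs with the PC-algorithm. \emph{J. Mach. Learn. Res.}, 8:613--636, 2007.
\bibitem[Lee et al.(2019)]{LLL} K. Lee, J. Lee and L. Lin. Minimax posterior convergence rates and model selection consistency in high-dimensional DAG models based on sparse Cholesky factors. \emph{Ann. Statist.}, 47:3413--3437, 2019.
\bibitem[Nandy et al.(2018)]{NHM} P. Nandy, A. Hauser and M. H. Maathuis. High-dimensional consistency in score-based and hybrid structure learning. \emph{Ann. Statist.}, 46:3151--3183, 2018.
\bibitem[Ramsey et al.(2006)]{RSZ} J. Ramsey, P. Spirtes and J. Zhang. Adjacency-faithfulness and conservative causal inference. In \emph{Proc. UAI}, 2006.
\bibitem[Raskutti and Uhler(2018)]{RU} G. Raskutti and C. Uhler. Learning directed acyclic graph models based on sparsest permutations. \emph{Stat}, 7:e183, 2018.
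\bibitem[Shtarkov(1987)]{Sht} Y. M. Shtarkov. Universal sequential coding of single messages. \emph{Probl. Inf. Transm.}, 23, 1987.
\bibitem[Sondhi and Shojaie(2019)]{SS} A. Sondhi and A. Shojaie. The reduced PC-algorithm: improved causal structure learning in large random networks. \emph{J. Mach. Learn. Res.}, 20, 2019.
\bibitem[Uhler et al.(2013)]{URBY} C. Uhler, G. Raskutti, P. B\"uhlmann and B. Yu. Geometry of the faithfulness assumption in causal inference. \emph{Ann. Statist.}, 41:436--463, 2013.
\bibitem[van de Geer and B\"uhlmann(2013)]{vdGB} S. van de Geer and P. B\"uhlmann. $\ell_0$-penalized maximum likelihood for sparse directed acyclic graphs. \emph{Ann. Statist.}, 41:536--567, 2013.
\bibitem[Verma and Pearl(1990)]{VP} T. Verma and J. Pearl. Equivalence and synthesis of causal models. In \emph{Proc. UAI}, 1990.
\bibitem[Wang et al.(2024)]{WGTAB} Y. Wang, M. Gao, W. M. Tai, B. Aragam and A. Bhattacharyya. Optimal estimation of Gaussian (poly)trees. arXiv:2402.06380, 2024.
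\bibitem[Zhou and Chang(2023)]{ZC} Q. Zhou and H. Chang. Complexity analysis of Bayesian learning of high-dimensional DAG models and their equivalence classes. \emph{Ann. Statist.}, 51:1058--1085, 2023.
\end{thebibliography}
\end{document}
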